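\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[plainpages=false]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-quadratic K\"ahler--Ricci self-shrinkers on $\CC^2$]
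{Failure of the Bernstein Theorem for K\"ahler--Ricci Self-Shrinkers in Complex Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct entire smooth strictly plurisubharmonic solutions of the self-shrinking K\"ahler--Ricci equation on $\CC^2$ that are not quadratic polynomials. Together with W.~Wang's rigidity theorem on $\CC$, this settles the Bernstein problem for the equation in every dimension: rigidity holds on $\CC^n$ if and only if $n=1$. The solutions grow at most quadratically, and they converge to the Gaussian potential away from four complex lines. Along these lines they have exponentially thin wells, whose contributions to the linearized equation are balanced by a degree argument.
\end{abstract}
\maketitle

\section{Introduction}
Self-similar solutions model the singularities of geometric flows. On Euclidean space, their classification often takes the form of a Bernstein problem for one fully nonlinear equation. For the K\"ahler--Ricci flow, this problem was first studied by Chau--Chen--Yuan \cite{CCY}. It was solved in complex dimension one by W.~Wang \cite{WW}, and Pan--Wang \cite{PW} record it as open in all higher dimensions. In this paper, we show that the answer is negative in each of them.

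We denote points of $\CC^n\cong\RR^{2n}$ by $Z$, the real gradient by $D$, and the complex Hessian $(u_{i\bar j})$ by $\ddb u$. Thus $Z\cdot D$ is the real Euler vector field.

\begin{thm}\label{main}
For every $n\geq2$, there is a smooth strictly plurisubharmonic function $u:\CC^n\to\RR$ that satisfies
\begin{equation}\label{KR}
\log\det\ddb u=\frac12Z\cdot Du-u
\end{equation}
and is not a quadratic polynomial.
\end{thm}

In view of \cite{WW}, the range of dimensions is optimal.

\begin{cor}
All entire smooth strictly plurisubharmonic solutions of \eqref{KR} on $\CC^n$ are quadratic if and only if $n=1$.
\end{cor}

Equation \eqref{KR} says that
\begin{equation}\label{lift}
v(Z,t)=-t\,u\left(Z/\sqrt{-t}\right),\qquad t<0,
\end{equation}
solves $\partial_tv=\log\det\ddb v$, the potential form of the K\"ahler--Ricci flow. Hence $\ddb u$ is a shrinking K\"ahler--Ricci soliton, in general not of gradient type. The potential $|Z|^2$ gives the Gaussian soliton. Theorem \ref{main} follows from a more precise statement, which shows that rigidity fails even under a quadratic growth bound and arbitrarily close to the Gaussian in $L^1_{\rm loc}$.

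\begin{thm}\label{precise}
There are four complex lines $E_1,\dots,E_4$ through the origin of $\CC^2$ and a sequence of entire smooth strictly plurisubharmonic solutions $u_k$ of \eqref{KR} such that
\begin{itemize}[leftmargin=0.9cm]
\item[\rm(i)] $|u_k|\leq C(1+|Z|^2)$, with $C$ independent of $k$;
\item[\rm(ii)] $u_k\to|Z|^2$ smoothly near the origin and on compact subsets of $\CC^2\setminus\bigcup_jE_j$;
\item[\rm(iii)] $u_k\leq|Z|^2-5$ at the point $(4,0)\in E_1$.
\end{itemize}
\end{thm}

\begin{rem}
Let $\phi=\frac12Z\cdot Du-u$. As observed in \cite{CCY}, $u^{i\bar j}\phi_{i\bar j}=\frac12Z\cdot D\phi$, and $u$ is quadratic if $\phi$ is constant. The scalar curvature equals $-\frac12Z\cdot D\phi$. It changes sign in our examples, since otherwise $\phi$ would have an extremum at the origin.
\end{rem}

The earlier results on \eqref{KR} are rigidity theorems. Chau--Chen--Yuan \cite{CCY} assumed an inverse-quadratic lower bound for $\ddb u$. Drugan--Lu--Yuan \cite{DLY} assumed that the metric is complete, so our metrics are incomplete, and their hypothesis cannot be dropped for any $n\geq2$. W.~Wang has also treated $S^1$-invariant solutions and convex proper solutions; see the account in \cite{PW}.

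For the closely related operators, rigidity holds in all dimensions without such assumptions. This was proved for the Lagrangian phase in \cite{CCY}, for the real Monge--Amp\`ere operator by Ding--Xin \cite{DX}, and for the $J$-operator and the quotients $-\sigma_{k-1}/\sigma_k$ by Pan--Wang \cite{PW}. The arguments of \cite{CCY,DLY,PW} force $\phi$ to attain its maximum. Theorem \ref{main} shows that this cannot be done for \eqref{KR} in general.

We now describe the idea of the construction. If $u=|Z|^2+h$ solves \eqref{KR} on $\CC^2$, then $Lh=S$, where $L$ is the linearized operator and $S\geq0$ by concavity. The kernel of $L$ consists of the Hermite polynomials of degree two, and $S$ must be orthogonal to it. After imposing a finite symmetry group, only one condition remains:
\begin{equation}\label{balance}
\int S\,(|Z|^2-2)\,e^{-|Z|^2}=0.
\end{equation}
A perturbation whose nonlinear effects stay far from the origin makes this integral positive. We therefore need to carry those effects from infinity into the ball $\{|Z|^2<2\}$. Write $Z=(z,w)$ and $x=\re z$, and consider near $\{w=0\}$ the model
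\[
|Z|^2-2(|x|-x_0)_+^2+2\bigl(|x|-x_0+\eps\log|w|^2\bigr)_+^2 .
\]
It has a well of finite depth and exponentially small width, swept out by the curves $w=ce^{\mp z/2\eps}$. These curves go to infinity, so the well can be sustained by a constraint placed arbitrarily far away. From outside, the well looks like the line source $4\eps(|x|-x_0)_+\log|w|^2$. The contribution of this source to \eqref{balance} is negative for small $x_0$ and positive for large $x_0$, and so it can be balanced.

The model serves only as motivation. In the proof, we impose an obstacle at distance $R$ from the origin, replace \eqref{balance} by a Lagrange multiplier, and prove estimates independent of $R$. The main difficulty is at the rays $\{x=w=0\}$, along which the edges of the wells run to infinity. There the metric need not stay close to a fixed flat one, and we renormalize it at each scale.

Several ingredients come from elsewhere. The model is suggested by the correspondence between obstacle problems and the homogeneous complex Monge--Amp\`ere equation, due to Ross--Witt Nystr\"om \cite{RWN}. The source produced by a thin set is analogous to the term found by Cioranescu--Murat \cite{CM}. The iteration along the rays follows the scheme of Caffarelli \cite{Ca} and uses the small perturbation theorems of Savin \cite{Sa} and Y.~Wang \cite{YW2}.

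{\it Organization.} Section \ref{setup} sets up the auxiliary problem and the barriers. Section \ref{estimates} contains the a priori estimates. In Section \ref{sign}, we determine the sign of the multiplier at two values of a parameter. Theorems \ref{main} and \ref{precise} are proved in Section \ref{proofs}.

\section{An auxiliary problem}\label{setup}

\subsection{Notation and standard estimates}
From now on, $n=2$, $Z=(z,w)$ and $z=x+iy$. We write $\jp{\xi}=(1+|\xi|^2)^{1/2}$ and
\[
s=\log|w|^2,\qquad T=\rho^2=2x^2+|w|^2,\qquad X=\tfrac12Z\cdot D,\qquad \Delta_0=\partial_z\partial_{\bar z}+\partial_w\partial_{\bar w}.
\]
Note that $|Z|^2=T-\re z^2$. Given $u$, we define $v$ by \eqref{lift} and put $h=u-|Z|^2$ and $g=\ddb u$. We use the operators
\begin{align*}
\cM[u]&=\log\det\ddb u-Xu+u,& \cP[v]&=\log\det\ddb v-\partial_tv,\\
L&=\Delta_0-X+1,& \cL&=g^{i\bar j}\partial_i\partial_{\bar j}-X .
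\end{align*}
Then $\cP[v](Z,t)=\cM[u](Z/\sqrt{-t})$, and
\begin{equation}\label{LS}
Lh=\cM[u]+S,\qquad S:=\tr g-2-\log\det g\geq0 .
\end{equation}
With $F=\cM[u]$, differentiating twice as in Yau's second-order estimate \cite{Yau} gives
\begin{equation}\label{yau}
\cL u_{z\bar z}\geq F_{z\bar z},\qquad \cL\log\tr g\geq\frac{\Delta_0F}{\tr g}.
\end{equation}

If $U$ is smooth and strictly plurisubharmonic near a local minimum of $u-U$, then at that point
\begin{equation}\label{touch}
\cM[U]+u-U\leq\cM[u].
\end{equation}
Similarly, $\cP[U]\leq\cP[v]$ at a minimum of $v-U$ over a backward parabolic neighborhood. Our comparison functions $U$ have singularities of three kinds: logarithmic poles, convex corners like $|x|$, and cusps like $|w|$. A minimum of $u-U$ cannot occur at any of them, and we use this without further mention.

Fix a smooth radial function $\chi\not\equiv0$ with $0\leq\chi\leq1$ and support in $B_{1/400}$.

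\begin{lem}\label{savin}
There are constants $\delta_0,C>0$ such that the following hold for smooth solutions that are strictly plurisubharmonic in $Z$.
\begin{itemize}[leftmargin=0.8cm]
\item[\rm(a)] If $\cP[v]=0$ and $\bigl|v-|Z|^2\bigr|\leq\delta\leq\delta_0$ in $B_1\times(-1,0]$, then the parabolic $C^{2,1/2}$ norm of $v-|Z|^2$ in $B_{1/2}\times(-\frac14,0]$ is at most $C\delta$.
\item[\rm(b)] Let $\varrho\jp{Z_0}\leq\frac14$ and $|\ell|\leq\delta\leq\delta_0$. If $\cM[u]=\ell\chi$ and $|h|\leq\delta\varrho^2$ in $B_\varrho(Z_0)$, then the scale-invariant $C^{2,1/2}$ norm of $h$ in $B_{\varrho/2}(Z_0)$ is at most $C\delta\varrho^2$.
\end{itemize}
\end{lem}

These are the small perturbation theorems of \cite{YW2} and \cite{Sa}, followed by the Schauder estimates. If the ball in (b) meets the support of $\chi$, one first subtracts a solution $|Z|^2+O(\ell)$ of the same equation on $B_1$. It exists by the implicit function theorem, because $2-|Z|^2$ is a positive solution of $L$ on $\overline B_1$.

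\subsection{Symmetries and function spaces}
Let $\omega=e^{2\pi i/3}$. The matrices
\[
M_k=\frac{i}{\sqrt3}\begin{pmatrix}1&\sqrt2\,\bar\omega^k\\ \sqrt2\,\omega^k&-1\end{pmatrix},\qquad k=0,1,2,
\]
anticommute and, together with $-I$, generate the quaternion group $\{\pm I,\pm M_k\}$. This group acts irreducibly on $\RR^4$. It is normalized by $(z,w)\mapsto(z,\omega w)$ and by $(z,w)\mapsto(\bar z,\bar w)$. Let $\Gamma$ be the group of order $48$ generated by all these maps.

Let $(z_j,w_j)$, $j=1,\dots,4$, be the components of $Z,M_0Z,M_1Z,M_2Z$. Set
\[
E_j=\{w_j=0\},\qquad \cC_j=\{|w_j|<|z_j|/3\},\qquad d=\min_j|w_j|,
\]
and $\cC=\cC_1$. The lines meet at the angle $\arccos(1/\sqrt3)$, so the closed cones meet only at the origin. Outside $\cC_j$ we have $|w_j|^2\geq|Z|^2/10$. If $f$ depends only on $|x|,|y|,|w|$, we write $f_j=f(z_j,w_j)$; then $\Gamma$ permutes the $f_j$. We shall use two facts.
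\begin{itemize}[leftmargin=0.8cm]
\item The $\Gamma$-invariant polynomials of degree at most two are spanned by $1$ and $|Z|^2$.
\item The maps $(z,\omega w)$ and $(-\bar z,-\bar w)$ fix the axis $\{T=0\}$. The polynomials in $(x,w,\bar w)$ of degree at most two that they preserve are spanned by $1$, $x^2$ and $|w|^2$.
\end{itemize}

Let $\Sigma=(\CC^2\times(-\infty,0])\setminus\{(0,0)\}$, which is compact modulo parabolic dilations. Let $\cX$ be the Banach space of $\Gamma$-invariant $u$ for which $v$ extends to $\Sigma$ with locally finite parabolic $C^{2,1/2}$ norm. Let $\cY$ be the space of $\Gamma$-invariant $f$ for which $f(Z/\sqrt{-t})$ extends with locally finite parabolic $C^{0,1/2}$ norm. Let $\cX_+\subset\cX$ be the open set where $\ddb v>0$ on $\Sigma$. For $u\in\cX$, the functions $D^2v$ and $\partial_tv$ are bounded. We define
\[
a=a(u)=v\bigl((i,0),0\bigr),\qquad \tilde f=f+a\re z^2\quad\text{for any function }f .
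\]

Put $\Phi=|Z|^2-2$ and $d\gamma=e^{-|Z|^2}d{\rm vol}$. The operator $L$ is self-adjoint in $L^2(\gamma)$ and acts by $1-m/2$ on Hermite polynomials of degree $m$. Hence its invariant kernel is $\RR\Phi$. If $f\in\cY$ and $f\perp\Phi$, then $Lk=f$ has an invariant solution $k\in H^1(\gamma)$. Outside a large ball, $-L$ is coercive and $L(|Z|^2-3)=-1$, so comparison gives $|k|\leq C\jp Z^2$. The interior parabolic Schauder estimates then give $k\in\cX$. Thus $L:\cX\to\cY$ is Fredholm of index zero, with range $\Phi^\perp$. The same estimates show that $\cL+1$ has closed range and finite-dimensional kernel for each $u$ in the convex set $\cX_+$. By continuity, it also has index zero.

For $u\in\cX_+$, we have $\cL|Z|^2<0$ outside a ball. Therefore bounded subsolutions of $\cL$ obey the maximum principle on every open set with nonempty boundary.

\subsection{The penalized equation}
We use the parameters
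\[
\beta\ll1,\qquad \eps\leq\eps_0(\beta),\qquad R\geq1/\eps,\qquad N\geq N_0(\beta,\eps,R),\qquad p_0\in[\tfrac12,8],\qquad\tau\in[0,1],
\]
chosen in this order, and we put $\mu=\eps/\beta$. Constants $C,c$ are absolute unless we indicate otherwise. The symbol $o(1)$ refers to $\eps\to0$ with $\beta$ fixed, uniformly in the remaining parameters and in the solution.

Fix a smooth function $\vartheta$ with $\vartheta=0$ on $(-\infty,-1]$, $\vartheta(\xi)\geq\xi_+^2$ and $0\leq\vartheta''\leq2$. The obstacle $\Psi$ is defined by
\[
\tilde\Psi=p_0\jp x+R^{3/4}+10^4\Bigl[(|z|-R)^2+|w|^2+\vartheta(x+\eps s)+\vartheta(-x+\eps s)\Bigr].
\]
It depends on $u$ through $a$, and it is smooth for $z\neq0$, including across $E_1$. We have
\begin{equation}\label{Psilow}
\tilde\Psi\geq p_0|x|+R^{3/4}+10^4\bigl[|w|^2+(|x|+\eps s)_+^2\bigr].
\end{equation}
If $u\leq2\jp Z^2$ and $|a|\leq2$, then
\[
\{u>\Psi_j\}\subset\cA_j:=\bigl\{\bigl||z_j|-R\bigr|\leq R/10,\ |w_j|\leq R/10\bigr\}\subset\cC_j .
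\]
Let $\Theta(\xi)=\exp(N\xi-1/(N\xi))$ for $\xi>0$, and $\Theta(\xi)=0$ otherwise. This function is smooth and convex, and $\Theta'\geq N\Theta$. The auxiliary problem for $(u,\ell)\in\cX_+\times\RR$ is
\begin{equation}\label{aux}
\cM[u]=\ell\chi+\tau\sum_{j=1}^4\Theta(u-\Psi_j),\qquad\int h\,\Phi\,d\gamma=0 .
\end{equation}
We call the sum the \emph{penalty}.

\subsection{Barrier construction}
The barriers are built from three functions. For $\eta>0$, let
\[
G_\eta(T)=\frac{2T}{1+q}=\frac2\eta(q-1),\qquad q=\sqrt{1+\eta T}.
\]
It is increasing and concave in $T$ and decreasing in $\eta$, and $\lambda^2G_\eta(T/\lambda^2)=G_{\eta/\lambda^2}(T)$. For $\eta\leq1$, direct computation gives
\begin{gather}
\tfrac16T\min(1,\eta T)\leq T-G_\eta\leq\eta T^2,\qquad \rho-1\leq G_\eta\leq2\eta^{-1/2}\rho,\qquad\ddb G_\eta\geq q^{-3}I,\label{G1}\\
G_\eta-XG_\eta=-\eta\,\partial_\eta G_\eta=\frac{(q-1)^2}{\eta q}\geq\max\Bigl\{6\log q-9\eta,\ \frac{G_\eta}2-\frac1\eta\Bigr\}.\label{G2}
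\end{gather}
For the first term in the maximum, use $(q-1)^2/q\geq\log^2q$.

Next, let
\[
\varpi=\re(1+|x|+iy)^{1/2},\qquad\psi=|x|-\varpi .
\]
Then $\varpi\geq1$, and $\varpi$ is comparable to $\jp z^{1/2}$. The function $\psi$ is harmonic for $x\neq0$, has a convex corner along $x=0$, and satisfies $\psi-X\psi\geq-\varpi$.

Finally, for a constant $r\geq4$ fixed below, let
\[
\Lambda(w)=\log|w|^2+4\log(1+|w|),\qquad\Pi=\Lambda(w_1)+r^2\sum_{j=2}^4\Lambda(w_j).
\]
We have $\Lambda_{w\bar w}=|w|^{-1}(1+|w|)^{-2}$ and $\Lambda-X\Lambda\geq s-1$. The cusp thus increases the determinant, and this absorbs the effect of the pole because
\begin{equation}\label{absorb}
\log^+(1/d)\leq\log(1+\delta/d)+\log(1/\delta)\qquad(0<\delta\leq1).
\end{equation}
In particular, if $A\geq\kappa I$ is Hermitian and $0<\kappa\leq1$, then
\begin{equation}\label{pole}
\log\det(A+\mu\,\ddb\Pi)+\mu(\Pi-X\Pi)\geq2\log\kappa+\frac12\log\Bigl(1+\frac\mu{4d}\Bigr)-o(1).
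\end{equation}

On $\Omega=\cC\cup B_r$, for $-1\leq t\leq0$ and $0<\sigma\leq1$, define $V(Z,t)$ and $V_\sigma(Z)$ by
\begin{align*}
\tilde V&=G_{\beta e^t}(T)+\beta\psi+\mu\Pi-C_1\beta(2+t),\\
\tilde V_\sigma&=\sigma G_{\beta/e}(T)+\sigma^4\beta\psi+\log\sigma+\mu\Pi-C_1\beta .
\end{align*}
Thus $V_1=V(\cdot,-1)$. By \eqref{G1}, we can fix $C_1\geq12$ and $c_1>0$, independent of $r$, so that for $|a-1|\leq\beta$,
\begin{gather}
G_{\beta/e}(T)+\beta|x|-C_1\beta\leq T-\beta\quad\text{everywhere},\label{up1}\\
V,\,V_\sigma\leq(1-\beta)|Z|^2-c_1|Z|^2\min(1,\beta|Z|^2)-\beta+\mu\Pi\quad\text{outside }\cC.\label{up2}
\end{gather}
We also note that on $\Omega$,
\begin{equation}\label{up3}
\Pi\leq\min(s,0)+C(1+\log\varpi),\qquad \sigma^4\beta\varpi-\log\sigma\geq\tfrac14\log^+(\beta\varpi).
\end{equation}

Let $\cK$ be the relatively closed set of pairs $(u,\ell)\in\cX_+\times\RR$ satisfying the following conditions:
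\begin{itemize}[leftmargin=1.2cm]
\item[(K1)] $|\ell|\leq\beta$ and $|a-1|\leq\beta$;
\item[(K2)] $h\leq\beta\max(1,|Z|^2-3)$;
\item[(K3)] $\tilde u(iy,1)\leq y^{1/2}$ for $y\geq4$;
\item[(K4)] $v\geq V$ on $\overline\Omega\times[-1,0]$, and $u\geq V_\sigma$ on $\overline\Omega$ for all $0<\sigma\leq1$.
\end{itemize}
By \eqref{up1} and \eqref{up3}, $(|Z|^2,0)\in\cK$. A solution of \eqref{aux} that lies in $\cK$ is called \emph{admissible}. Such solutions are smooth by elliptic regularity.

\begin{lem}\label{basic}
For a suitable absolute constant $r$, every $(u,\ell)\in\cK$ has the following properties.
\begin{itemize}[leftmargin=0.8cm]
\item[\rm(a)] For $\lambda\geq\max(|Z|,\sqrt{-t})$,
\begin{equation}\label{rough}
v\geq|Z|^2-C_0\beta\lambda^2+4r^2\mu\lambda^2\log(d^2/\lambda^2).
\end{equation}
\item[\rm(b)] There are $c_u,C_u>0$ with $\tilde v\geq c_uT-C_u$ on $\overline{\cC}\times[-1,0]$. The same bound holds throughout a neighborhood of $u$ in $\cX$.
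\item[\rm(c)] Equality in {\rm(K4)} cannot occur on $\partial\Omega$, and the penalty vanishes wherever it occurs.
\end{itemize}
\end{lem}

In the parabolic variables, the penalty is evaluated at $Z/\sqrt{-t}$, and it is zero at $t=0$.

\begin{proof}
(a) By scaling and symmetry, we may assume $\lambda=1$ and $d=|w|$. Then $V\geq|Z|^2-C\beta+\mu\Pi$ and $\Pi\geq4r^2\log d^2$. If $|Z|=1$, we even have $\Pi\geq\log d^2-Cr^2$. Hence, when $\lambda=|Z|$, the factor $4r^2$ in \eqref{rough} can be omitted. Since $\mu r^2\leq\beta$, the constant $C_0$ does not depend on $r$. We fix $r$ with $c_1r^2>C_0$.

(b) The function $v_0=\tilde v(\cdot,0)$ is homogeneous of degree two, and $\tilde v-v_0$ is bounded. By the definition of $a$ and by symmetry, the Taylor expansion of $v_0$ along $\{T=0\}$ starts with $2b_1x^2+b_2|w|^2$. Here $b_1,b_2>0$ because $u\in\cX_+$. Both claims will follow once $v_0>0$ on $\overline\cC\setminus\{T=0\}$.

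On $\partial\cC$ this follows from (a). In $\cC\cap\{|w|\geq1\}$, (K4) gives $v_0\geq\rho-C_u\varpi$, so $v_0\geq0$ in $\cC$ by homogeneity. If $v_0$ vanished on a ray in $\cC$, then $Dv_0$ would vanish there too, and $v_0$ would be bounded within distance $2$ of that ray. This contradicts the lower bound unless the ray lies in $\{T=0\}$.

(c) On $\partial\Omega$, either $d\geq|Z|/4$, or $|Z|=r$ and $d=|w_j|$ with $j\geq2$. In both cases $\Pi\leq|Z|^2\log(d^2/|Z|^2)+C|Z|^2$. Thus \eqref{up2} and the improved form of (a) give strict inequality on $\partial\Omega$.

Equality $v=V$ at time $-\lambda^{-2}$ means that $u$ equals $V^\lambda(Z)=\lambda^2V(Z/\lambda,-\lambda^{-2})$ at a point of $\lambda\Omega$. We show that $V^\lambda\leq\Psi_j$ on $\cA_j\cap\lambda\Omega$. By \eqref{Psilow}, it suffices to prove that
\[
V^\lambda+a\re z_j^2\leq2T_j,\qquad\text{and}\qquad V^\lambda+a\re z_j^2\leq1\quad\text{if }\eps s_j<-|x_j|/2 .
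\]
For $j=1$, these follow from $\mu=\eps/\beta$ and the following consequence of \eqref{G1} and \eqref{up3}:
\[
\tilde V^\lambda\leq\min\bigl(T,\ |w|^2+5\lambda\beta^{-1/2}|x|\bigr)+\beta\lambda|x|-\beta\lambda^2+\mu\lambda^2\min(s,0).
\]
For $j\geq2$, we have $r\lambda\geq|Z|\geq1$, and they follow from \eqref{up2}, which gives
\[
V^\lambda+a\re z_j^2\leq T_j+\mu|Z|^2\min(s_j,0).
\]
Finally, $\Omega$ meets only $\cA_1$. There $V_\sigma$ satisfies the bound for $j=\lambda=1$ up to an error $C\log R$, which is absorbed by $R^{3/4}$.
\end{proof}

\section{A priori estimates}\label{estimates}
Throughout this section, $(u,\ell)$ is an admissible solution. We show that it lies in the interior of $\cK$, and that the admissible solutions form a compact set.

\subsection{Closeness to the Gaussian}
Put $\mu'=\eps^{0.95}$ and $\Pi_0=\sum_js_j$.

\begin{lem}\label{core}
We have $|\ell|\leq\eps^{0.9}$, and
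\begin{equation}\label{coreest}
-\eps^{0.86}-8\mu'\log^+(1/d)\leq h\leq\eps^{0.86}\qquad\text{in }B_{3\log(1/\eps)}.
\end{equation}
\end{lem}

\begin{proof}
Let $r_\eps=\eps^{-1/50}$, $W_+=\jp Z^{50}$ and $W_-=W_+-\frac18\sum_j|w_j|\geq\frac12W_+$. Let $\delta$ be the least number such that
\begin{equation}\label{least}
|\ell|\leq\delta,\qquad\mu'\Pi_0-\delta W_-\leq h\leq\delta W_+\quad\text{on }\overline B_{r_\eps}.
\end{equation}
It suffices to show that $\delta\leq\eps^{0.9}$ when $\beta$ is small and $\eps\leq\beta^{200}$. Suppose that this fails along a sequence with $\beta\to0$. On $\overline B_{r_\eps}$ the penalty vanishes and $4r^2\mu r_\eps^2\leq\mu'$. Thus (K2) and \eqref{rough} give
\begin{equation}\label{crude}
\mu'\Pi_0-C\beta\jp Z^2\leq h\leq\beta\jp Z^2 .
\end{equation}
In particular, $\delta\to0$.

By Lemma \ref{savin}(b), a subsequence of $h/\delta$ converges in $C^2_{\rm loc}$ off the lines, and in $L^1_{\rm loc}(\CC^2)$, to a function $H$ with $|H|\leq W_+$. It satisfies $LH=\ell_\infty\chi$, where $\ell_\infty=\lim\ell/\delta$. Since $H$ is locally bounded, this equation holds across the lines. Pairing with $\Phi$ gives $\ell_\infty=0$, because $\int\chi\Phi\,d\gamma<0$. Hence $H\in\RR\Phi$. The normalization in \eqref{aux} passes to the limit, since the integral outside $B_{r_\eps}$ is $O(e^{-r_\eps^2/2})$. Therefore $H=0$.

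Consequently, one of the two bounds for $h$ in \eqref{least} is attained at a point $Z_0$. By \eqref{crude}, $\delta\jp{Z_0}^{48}\leq C\beta$, so $Z_0$ is an interior point.

If the upper bound is attained, then $-\delta\leq Lh\leq\delta LW_+$ at $Z_0$, so $Z_0$ stays bounded. But $L(h/\delta)\geq-1$, and the local maximum principle gives $(h/\delta)_+\to0$ locally uniformly. This is a contradiction.

If the lower bound is attained, then \eqref{touch} and \eqref{absorb} give
\[
24\,\delta\jp{Z_0}^{50}+\frac12\log\Bigl(1+\frac\delta{32\,d(Z_0)}\Bigr)\leq C\delta\jp{Z_0}^{48}.
\]
Hence $Z_0$ stays in a compact set disjoint from the lines. This contradicts $H=0$.
\end{proof}

\subsection{Lower bounds inside the wells}
The pole in \eqref{coreest} is stronger than the true one. The next barriers have almost the correct strength. For $0\leq p\leq\beta^{-1/10}$, set $\nu_p=\eps(p+3\beta-p_0)_+$ and
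\[
\tilde U_p=p|x|-\frac{p^2}8+\beta\jp x+2\beta\psi-\sqrt\beta+\mu\Pi-(\mu-\nu_p)s .
\]
If $\nu_p=0$, this function is continuous across $E_1\setminus\{0\}$.

\begin{lem}\label{deep}
We have $u\geq U_p$ in $\Omega$.
\end{lem}

\begin{proof}
First note that
\begin{equation}\label{VU}
V_1-U_p\geq\beta(\rho+\varpi)+(\mu-\nu_p)s .
\end{equation}
For $\rho\leq\beta^{-1/9}$, this follows from $G_{\beta/e}\geq T-\beta^{5/9}$ and $T\geq p|x|-p^2/8$. For larger $\rho$, it follows from $G_{\beta/e}\geq\frac12\beta^{-1/9}\rho$.

By Lemma \ref{basic}(b), $u-U_p\to\infty$ at infinity. Suppose that it has a negative minimum. At that point, \eqref{VU} and $u\geq V_1$ give
\begin{equation}\label{verydeep}
2\log(1/d)\geq-s\geq\beta(\rho+\varpi)/\mu .
\end{equation}
In particular $|w|<1$, so the point is not on $\partial\Omega$. The penalty vanishes there, because on $\cA_1$,
\[
\tilde U_p\leq p_0|x|+(\nu_p/\eps)(|x|+\eps s)+C\log R\leq\tilde\Psi .
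\]
The term $\beta\jp x$ and the cusps of $\Pi$ give $\log\det\ddb U_p\geq\log(1/d)-C\log(\jp x/\mu)$. Moreover,
\[
U_p-XU_p\geq-C_\beta\varpi-C\mu\log(1/d),\qquad u-U_p\geq-2\mu\log(1/d).
\]
By \eqref{verydeep}, the left side of \eqref{touch} is then at least $\frac12\log(1/d)>1$, while the right side is at most $\beta$.
\end{proof}

Take $p=4|x|$ where $|w|\leq\eps$, and use \eqref{coreest} where $|w|\geq\eps$. We obtain
\begin{equation}\label{sharp}
h\geq\eps(4|x|+3\beta-p_0)_+\,s-2\sqrt\beta\qquad\text{in }\cC\cap\bigl\{\tfrac1{400}\leq|Z|\leq2\beta^{-1/20}\bigr\}.
\end{equation}
The additive error can be reduced locally.

\begin{lem}\label{local}
There is $c_2>0$ with the following property. Let $B_{2\kappa}(Z_0)\subset B_{2\log(1/\eps)}$ and $0\leq\nu\leq\mu'$. If $h\geq\nu s-c_2\kappa^2$ on $\partial B_{2\kappa}(Z_0)$, then $h\geq\nu s-\eps^{0.85}$ in $B_\kappa(Z_0)$.
\end{lem}

\begin{proof}
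For small $c_2$, there is a smooth $\xi\geq0$ with $|D^2\xi|\leq\frac12$ that vanishes on $B_\kappa(Z_0)$ and equals $c_2\kappa^2$ on $\partial B_{2\kappa}(Z_0)$. The function
\[
U=|Z|^2-\xi+\nu s-\eps^{0.85}+\eps\sum_j|w_j|
\]
lies below $u$ on the boundary. At a negative minimum of $u-U$, \eqref{coreest} forces $\log(1/d)\geq\eps^{-0.09}$. Then
\[
\cM[U]+u-U\geq\log\frac\eps{16d}-8\mu'\log\frac1d-C\log^2\frac1\eps>1,
\]
contrary to \eqref{touch}.
\end{proof}

Since $p_0\geq\frac12$, \eqref{coreest} and \eqref{sharp} allow the choice $Z_0=0$, $\kappa=1/100$ and $\nu=0$. Thus
\begin{equation}\label{origin}
|h|\leq\eps^{0.85}\qquad\text{in }B_{1/100}.
\end{equation}
Let $\cC'=\cC\setminus\overline B_{1/200}$.

\begin{lem}\label{tangential}
We have $|D^2u|\leq C$ on $\overline B_{1/200}$ and outside $\bigcup_j\cC_j$. Moreover, $u_{z\bar z}\leq C_2$ in $\cC'$ for an absolute constant $C_2$.
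\end{lem}

\begin{proof}
Near the origin, use \eqref{origin} and Lemma \ref{savin}(b). Let $Z_0$ lie outside the cones, with $|Z_0|\geq1/200$, and put $\varrho=|Z_0|/20$. In $B_\varrho(Z_0)\times(-1-\varrho^2,-1]$ we have $d\geq|Z|/4$ and $\cP[v]=0$. By (K2) and \eqref{rough}, $\bigl|v-|Z|^2\bigr|\leq C\beta\varrho^2$ there, so Lemma \ref{savin}(a) applies.

On $\cA_1$ we have $\Psi_{z\bar z}\leq C$. By \eqref{yau} and the convexity of $\Theta$, the bounded function $u_{z\bar z}$ is a subsolution of $\cL$ in the part of $\cC'$ where it exceeds this constant. The maximum principle gives the last claim.
\end{proof}

\subsection{Estimates along the axis}\label{axis}
We next control $u$ near the ray $\{(iy,0):y>0\}$. Given a height $Y$ and numbers $\alpha\in\RR$ and $b_1,b_2>0$, put
\begin{gather*}
\zeta=\bigl(\sqrt{b_1}(z-iY),\sqrt{b_2}\,w\bigr),\qquad T_b=2b_1x^2+b_2|w|^2,\\
Q^0=-\alpha\re z^2+t\log(b_1b_2),\qquad Q=Q^0+T_b,\qquad D_Y=\{|y-Y|\leq Y/2,\ \rho\leq Y^{2/3}\}.
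\end{gather*}
The quadratic $Q$ is a self-similar solution of $\cP[Q]=0$. We say that $u$ is \emph{$\eta$-flat at height $Y$}, with coefficients $(\alpha,b_1,b_2)$, if at $t=-1$
\begin{align}
v&\leq Q+\eta(1+|\zeta|^4)&&\text{on }\CC^2,\label{F1}\\
v&\geq Q^0+G_\eta(T_b)-\eta+\sqrt\eps\,\Lambda(\zeta_2)&&\text{on }D_Y.\label{F2}
\end{align}

\begin{lem}\label{step}
There are absolute constants $\theta\in(0,\frac18)$ and $C_3$ such that the following holds if $\eta$ is small, $Y\geq Y_0(\eta)$ and $\eps\leq\eps_0(\beta,\eta)$. Suppose that $u$ is $\eta$-flat at height $Y$ and that
\begin{equation}\label{ecc}
|\log b_1|+|\log b_2|\leq\tfrac1{200}\log Y .
\end{equation}
Then $u$ is $\eta$-flat at height $Y/\theta$, with coefficients satisfying
\[
Y^2|\hat\alpha-\alpha|+|\log(\hat b_1/b_1)|+|\log(\hat b_2/b_2)|\leq C_3\eta .
\]
\end{lem}

\begin{proof}
Let $J=[-1,-\theta^2/4]$ and $\nu=\sqrt\eps\,|t|$. The constants $C$ below do not depend on $\theta$.

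\emph{Step 1: preliminary bounds.} On the circle $\{|\zeta_1|=1,\ \zeta_2=1\}$, the mean of $u$ exceeds its value at the center by $1+O(\eta)$. By Lemma \ref{tangential}, this excess is at most $C_2/b_1$. Next, compare \eqref{F2} with (K3) at $(iY,1)$. We obtain
\begin{equation}\label{prelim}
b_1\leq2C_2,\qquad(\alpha-a)Y^2\leq2Y^{1/2}.
\end{equation}
Let $\Delta_\zeta=\sum_i\partial_{\zeta_i}\partial_{\bar\zeta_i}$. By concavity, $(\partial_t-\Delta_\zeta)(v-Q)\leq|\ell|\leq\eta$. Hence \eqref{F1} gives
\begin{equation}\label{upper}
v\leq Q+C\eta(1+|\zeta|^4)\qquad\text{on }\CC^2\times J .
\end{equation}
We also note that $\cP[v]=0$ at each point of $D_Y\times J$ where $\tilde v\leq Y^{0.7}$. Indeed, if $Z/\sqrt{-t}\in\cA_1$, then $Y\leq3R$, and $\tilde u\leq4\theta^{-2}Y^{0.7}<R^{3/4}$ there. By \eqref{prelim} and \eqref{upper}, this applies on $\{|\zeta|\leq1\}\times J$.

\emph{Step 2: propagation of the lower bound.} We claim that on $D_Y\times J$,
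\begin{equation}\label{lower}
v\geq U:=Q^0+G_{\eta e^{1+t}}(T_b)-\eta(32+30t)+\nu\Lambda(\zeta_2)+Y^{-7/5}\re(z-iY)^2 .
\end{equation}
The last term is at most $Y^{-1/15}\leq\eta$, so the claim holds at $t=-1$. By \eqref{G1}, \eqref{ecc} and \eqref{prelim}, there is $C_\eta\geq1$ with
\[
\tilde U\leq CY^{1/2}+C_\eta\bigl(|x|+Y^{1/400}|w|\bigr)+\nu\min(s,0)-Y^{-7/5}(y-Y)^2\leq Y^{0.7}.
\]
On the other hand, for $1\leq\lambda\leq Y^{1/100}$, (K4) gives
\[
\tilde v\geq\lambda^2\tilde V(Z/\lambda,t/\lambda^2)\geq\lambda\rho-C\lambda^2Y^{1/2}+\mu\lambda^2\min(s,0).
\]
Where $|w|\leq1$, take $\lambda=2C_\eta$, so that $\mu\lambda^2\leq\nu$. Elsewhere take $\lambda=Y^{1/100}$. In both cases,
\[
v-U\geq\rho-CY^{0.52}+Y^{-7/5}(y-Y)^2,
\]
which is positive on $\partial D_Y$. Finally, \eqref{G1}, \eqref{G2} and \eqref{absorb}, applied in the coordinates $\zeta$, give $\cP[U]\geq(30-9e)\eta-o(1)>0$. At a negative minimum of $v-U$ we would have $\cP[U]\leq\cP[v]=0$ by Step 1. This proves \eqref{lower}.

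\emph{Step 3: linearization.} It suffices to prove the conclusion along a subsequence of any sequence of data with $\eta\to0$. For the rest of the proof, $o(1)$ refers to such a sequence. We may assume that $\sqrt\eps\log(1/\eps)\leq\eta^2$.

Let $K=(v-Q)/\eta$. On $\{|\zeta|\leq1\}\times J$, we have $-C+\nu\Lambda(\zeta_2)/\eta\leq K\leq C$, and $|\zeta|^2+\eta K$ solves $\cP=0$ in the coordinates $\zeta$. By Lemma \ref{savin}(a), a subsequence of $K$ converges off $\{\zeta_2=0\}$ to a solution of $\partial_tH=\Delta_\zeta H$ with $|H|\leq C$. It extends smoothly across $\{\zeta_2=0\}$. We claim that
\begin{equation}\label{twosided}
H-o(1)+\nu\Lambda(\zeta_2)/\eta\leq K\leq H+o(1)\qquad\text{on }\{|\zeta|\leq\tfrac12\}\times[-\tfrac12,-\theta^2/4].
\end{equation}
The upper bound holds because $K-H$ is subcaloric and tends to zero in $L^1$. For the lower bound, choose a smooth $\xi\geq0$ that vanishes on this set and equals a large constant on the parabolic boundary of $\{|\zeta|\leq\frac34\}\times[-\frac34,-\theta^2/4]$. In the part $\{|\zeta_2|\leq\varrho\}$ of the latter cylinder, consider
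\[
U'=Q+\eta\bigl(H-\xi+|\zeta_2|-2\varrho\bigr)+\nu\Lambda(\zeta_2).
\]
For each small fixed $\varrho$, eventually $U'\leq v$ on the parabolic boundary, and
\[
\cP[U']\geq\frac12\log\Bigl(1+\frac\eta{4\varrho}\Bigr)-C\eta>0 .
\]
Hence $U'\leq v$. Since $\varrho$ is arbitrary, \eqref{twosided} follows.

Euler's identity for $v-Q$ reads $\sqrt{b_1}\,Y\,\partial K/\partial(\im\zeta_1)=2K-\zeta\cdot D_\zeta K-2t\,\partial_tK$. Therefore $H$ does not depend on $\im\zeta_1$. By symmetry and Taylor's formula, for $|\zeta|\leq\frac12$ and $-4\theta^2\leq t\leq-\theta^2/4$,
\[
H=k_0+2k_1(\re\zeta_1)^2+k_2|\zeta_2|^2+(k_1+k_2)t+O(T_b^{3/2}+\theta^3),\qquad|k_i|\leq C .
\]
Define $\hat\alpha=\alpha+\eta k_0/Y^2$ and $\hat b_i=b_i(1+\eta k_i)$. Let $\hat Q^0$, $\hat Q$ and $\hat\zeta$ be formed with these coefficients and the height $Y$. Then $|\hat Q-Q|\leq C\eta(1+|\zeta|^2)$ on $\CC^2\times J$. In the range above, \eqref{twosided} eventually gives
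\begin{equation}\label{improved}
\nu\Lambda(\zeta_2)-C\eta\theta\bigl(\theta^2+\theta^{-2}T_b^2\bigr)\leq v-\hat Q\leq C\eta\theta\bigl(\theta^2+\theta^{-2}T_b^2\bigr).
\end{equation}

\emph{Step 4: the next height.} Condition \eqref{F1} at height $Y/\theta$ is equivalent to
\[
v\leq\hat Q+\eta\bigl(\theta^2+\theta^{-2}|\hat\zeta|^4\bigr)\qquad\text{at }t=-\theta^2 .
\]
For small $\theta$, this follows from \eqref{improved} if $|\zeta|\leq\frac12$, and from \eqref{upper} otherwise.

Every point of $D_{Y/\theta}$ has the form $Z/\sqrt{-t}$ with $Z\in D_Y\cap\{y=Y\}$ and $\frac23\theta\leq\sqrt{-t}\leq2\theta$. Rescaling changes the term $\nu\Lambda(\zeta_2)$ by $o(\eta)$. For \eqref{F2}, it therefore suffices to prove at such $(Z,t)$ that
\[
v\geq\hat Q^0+G_{\eta'}(T_{\hat b})-\eta\theta^2/4+\nu\Lambda(\zeta_2),\qquad\eta'=\eta/(4\theta^2).
\]
If $T_b\leq\frac14$, this follows from \eqref{improved} and the first inequality in \eqref{G1}. Suppose that $T_b\geq\frac14$. The ratio $G_{e\eta}(T)/G_{\eta'}(T)$ increases with $T$, so at $T_b$ it is at least $1+c\eta\theta^{-2}$. Also, $G_{\eta'}(T_{\hat b})\leq(1+C\eta)G_{\eta'}(T_b)$ by concavity, $G_{\eta'}(T_b)\geq\frac18$, and $|\hat Q^0-Q^0|\leq C\eta$. For small $\theta$, the desired inequality now follows from \eqref{lower}.
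\end{proof}

\begin{prop}\label{ray}
We have $a=1+o(1)$. There is $Y_1$, independent of $\eps$, such that for $y\geq Y_1$ and $\rho\leq y^{2/3}$,
\begin{equation}\label{rayest}
y^{-1/100}\rho-\tfrac1{100}\log y+\sqrt\eps\,s\leq\tilde u\leq y^{1/100}(1+\rho^4).
\end{equation}
\end{prop}

\begin{proof}
Fix $\eta$ as in Lemma \ref{step} with $C_3\eta\leq1/200$, and fix a large $Y_1$. By Lemma \ref{core} and (K2), if $\eps$ is small, then $u$ is $\eta$-flat with coefficients $(1,1,1)$ at each height $Y\in[Y_1,Y_1/\theta]$. Lemma \ref{step} preserves \eqref{ecc}, so it can be iterated. We obtain flatness at all heights $y_k=\theta^{-k}Y$, with $|\alpha_{k+1}-\alpha_k|\leq C_3\eta y_k^{-2}$.

At the point $\zeta=(0,1)$ for the height $y_k$, we have $u=\alpha_ky_k^2+O(\log y_k)$. By the continuity of $v$ at $((i,0),0)$, it follows that $\alpha_k\to a$. Hence $|\alpha_k-a|\leq y_k^{-2}$. Every $y\geq Y_1$ is one of the heights $y_k$, so \eqref{rayest} follows from \eqref{F1}, \eqref{F2} and \eqref{ecc}. Finally, $|a-1|\leq Y_1^{-2}$, and $Y_1$ may be taken arbitrarily large.
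\end{proof}

\subsection{Strictness of the defining inequalities}

\begin{prop}\label{interior}
Every admissible solution lies in the interior of $\cK$. It also satisfies {\rm(K4)} for all nearby values of $\mu$.
\end{prop}

\begin{proof}
By Lemma \ref{core} and Proposition \ref{ray}, (K1) and (K3) hold with a uniform gap. The linear functionals $u\mapsto\tilde u(iy,1)$ are uniformly bounded on $\cX$, by the Taylor expansion in the proof of Lemma \ref{basic}(b). So these two conditions are stable.

For (K2), let $m$ be the maximum of $(v-|Z|^2)/(|Z|^2+3t)$ on $\Sigma\cap\{|Z|^2\geq-4t\}$. On this set, \eqref{LS} gives
\[
(\Delta_0-\partial_t)\bigl[v-|Z|^2-m(|Z|^2+3t)\bigr]\geq m .
\]
Hence a positive maximum is attained where $|Z|^2=-4t$. By Lemma \ref{core}, we conclude that $h\leq o(1)\max(1,|Z|^2-3)$.

It remains to treat (K4). By Lemma \ref{basic}(b) and \eqref{up3}, the differences $v-V$ and $u-V_\sigma$ tend to $+\infty$ as $|Z|\to\infty$, and the second also does so as $\sigma\to0$. This is uniform under small changes of $u$ and $\mu$. By lower semicontinuity, it suffices to exclude equality. By Lemma \ref{basic}(c), a point of equality lies in $\Omega$, and the right side of the equation in \eqref{aux} is at most $\beta$ there.

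By \eqref{G1} and \eqref{G2}, $\cP[V]\geq(C_1-9)\beta>\beta$. This excludes $v=V$ for $-1<t\leq0$.

Suppose that $u=V_\sigma$ at $Z$, and write $G=G_{\beta/e}(T)$. Then $\partial_\sigma V_\sigma\geq0$, that is,
\begin{equation}\label{dsigma}
4\sigma^4\beta\varpi\leq\sigma G+4\sigma^4\beta|x|+1,
\end{equation}
with equality if $\sigma<1$. In particular, $\sigma\geq\varpi^{-1/4}$. From \eqref{G2} and \eqref{pole} with $\kappa=\sigma q^{-3}$, we get
\[
\beta\geq\cM[V_\sigma]\geq\frac{\sigma G}2-\sigma^4\beta\varpi+\frac12\log\Bigl(1+\frac\mu{4d}\Bigr)-C_\beta\log(2+|Z|).
\]
Using \eqref{dsigma} and $|x|\leq G+1$, we obtain
\begin{equation}\label{contact}
\sigma G+\sigma^4\varpi+\log\Bigl(1+\frac\mu{4d}\Bigr)\leq C_\beta\log(2+|Z|).
\end{equation}

Assume that such points exist along a sequence $\eps\to0$. If they stay bounded, then $d\geq c_\beta\mu$, and \eqref{coreest} gives $h(Z)\to0$. But $V_\sigma\leq|Z|^2-\beta+o(1)$ by \eqref{up1} and $a\to1$, which is a contradiction.

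If $|Z|\to\infty$, then \eqref{contact} gives $\rho\leq|Z|^{1/7}$ and $\sigma\leq|Z|^{-1/9}$. By symmetry we may assume $y>0$. Then
\[
\tilde V_\sigma\leq C_\beta y^{-1/9}\rho-\tfrac1{10}\log y,\qquad\tilde u\geq y^{-1/100}\rho-\tfrac1{50}\log y,
\]
where the second bound uses \eqref{rayest} and the lower bound for $d$ in \eqref{contact}. This is again a contradiction.
\end{proof}

\subsection{The second-order estimate}

\begin{prop}\label{compact}
Fix $\beta$ and $\eps$. On each compact subset of $\CC^2$, $\tr g$ is bounded independently of $R,N,p_0,\tau$. If $R$ and $N$ are also fixed, the set of all $(u,\ell,p_0,\tau)$ with $(u,\ell)$ admissible is compact.
\end{prop}

\begin{proof}
In this proof, constants may depend on $\beta$ and $\eps$. By Lemma \ref{tangential} and symmetry, it suffices to bound $\tr g$ in $\cC'$. Let $U=U_0+\beta\psi$, which is continuous on $\overline{\cC'}$. Lemma \ref{deep} with $p=\frac14$ gives
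\begin{equation}\label{proper}
u-U\geq\beta(|x|+\varpi)-1 .
\end{equation}
Where $U$ is smooth, we have
\begin{equation}\label{Ubounds}
\cM[U]\geq\log^+(1/|w|)-C\varpi,\qquad\Delta_0U\leq C(1+1/|w|).
\end{equation}

For $A>0$, the function $\log\tr g-A(u-U)$ attains its maximum on $\overline{\cC'}$, because $g$ is bounded. We claim that if $N\geq2A$, then at the maximum point
\begin{equation}\label{atmax}
\log\tr g\leq C(|x|+\varpi),
\end{equation}
with $C$ independent of $A$. On $\partial\cC'$, this follows from Lemma \ref{tangential}. At an interior point, put $F=\tau\Theta(u-\Psi)$. Let $\lambda_1,\lambda_2$ be the eigenvalues of $g$ relative to $\ddb U$, and let $\mathcal E=\sum_i(\lambda_i^{-1}-1+\log\lambda_i)\geq0$. By \eqref{yau},
\[
0\geq\frac{\Delta_0F}{\tr g}+A\bigl(\mathcal E+\cM[U]+u-U-F\bigr).
\]
If $F>0$ and $\tr g\leq2\Delta_0\Psi$, then \eqref{atmax} holds because $\Delta_0\Psi\leq Ce^{|x|/\eps}$ on $\cA_1$. Otherwise $\Delta_0F\geq\frac12NF\tr g$, and so $\mathcal E+\cM[U]\leq1$. Since $\log\tr g\leq\log\Delta_0U+\mathcal E+1$, \eqref{atmax} follows from \eqref{Ubounds}.

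We now take $A=C/\beta$ and $N_0\geq2A$. Then \eqref{proper} and \eqref{atmax} give $\log\tr g\leq A(u-U+1)$ in $\cC'$. Together with (K2), this proves the first assertion.

Now fix $R$ and $N$. On $B_{3R}$, the bound for $\Delta_0u$ controls $u$ in $C^{1,1/2}$, and hence $\log\det g$ in $C^{0,1/2}$. For the complex Monge--Amp\`ere equation, these bounds imply an interior H\"older bound for $D^2u$ \cite{YW1}. Bounds for all higher derivatives follow. Outside $B_{2R}$ we have $\cL\log\tr g\geq0$ and $\cL\log\det g=0$. The maximum principle therefore gives $C_{R,N}^{-1}I\leq g\leq C_{R,N}I$ on $\CC^2$.

Near $\{|Z|=1,\ t=0\}$, $\ddb v$ is thus a K\"ahler--Ricci flow uniformly equivalent to the Euclidean metric. Such a flow has uniform interior bounds for all derivatives \cite{SW}. Hence the admissible solutions are precompact in $\cX\times\RR$, and their limits are again admissible.
\end{proof}

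\section{The sign of the multiplier}\label{sign}
We now take $\tau=1$ and estimate the limit of the measures $\eps^{-1}S\,d{\rm vol}$ from both sides.

\subsection{The upper bound for the source}

\begin{lem}\label{flux}
Let $B_\kappa(Z_0)\subset B_{2\log(1/\eps)}$, $\kappa\geq\beta$ and $0\leq\nu\leq\mu'$. If $h\geq\nu s-\eps^{0.85}$ in $B_\kappa(Z_0)$, then
\[
\int\varphi S\leq\pi\nu\int_{E_1}\varphi+\eps^{1.01}\|\varphi\|_{C^2}\qquad\text{for }0\leq\varphi\in C_c^2(B_{\kappa/2}(Z_0)).
\]
\end{lem}

\begin{proof}
Put $\delta=\eps^{0.85}$, $\lambda=\eps^{0.55}$, $\varrho=2\eps^{0.15}$, and
\[
k=h-\nu s-\eps^2|w|,\qquad f=\nu(1-s)+\ell\chi .
\]
If $[E_1]$ denotes the area measure of $E_1$, then \eqref{LS} becomes
\begin{equation}\label{Sk}
S=Lk-f+\pi\nu[E_1]+\eps^2L|w|.
\end{equation}
For $Z\in B_{\kappa/2}(Z_0)$, define the semiconcave function
\[
k_*(Z)=\min_{Z'\in\overline B_\kappa(Z_0)}\bigl(k(Z')+\lambda|Z-Z'|^2\bigr).
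\]
We have $k\geq-2\delta$, and $k\leq\delta$ where $|w|\geq\eps$. Hence a minimizer $Z'=(z',w')$ satisfies $|Z-Z'|\leq\varrho$. Also $w'\neq0$.

By Lemma \ref{savin}(b) and \eqref{coreest}, $|Dk|\leq C\delta/\min(d,1)$ where $d\geq\varrho$. Thus $0\leq k-k_*\leq C\delta^2\lambda^{-1}\min(d,1)^{-2}$ where $d\geq2\varrho$. Elsewhere, $0\leq k-k_*\leq4\delta+\nu|s|$. It follows that
\begin{equation}\label{L1a}
\|k-k_*\|_{L^1}\leq\eps^{1.1}.
\end{equation}

Let $Z$ be a point where $k_*$ is twice differentiable, and put $A=\ddb k_*(Z)$. Then $A\leq\lambda I$, $A\leq\ddb k(Z')$, and $Dk_*(Z)=Dk(Z')=2\lambda(Z-Z')$. The last relation gives
\[
(Xk_*-k_*)(Z)=(Xk-k)(Z'),
\]
and this number has absolute value at most $\lambda$. If $\tr A\leq-2\lambda$, then $Lk_*\leq-\lambda\leq f$ at $Z$. Otherwise $|A|\leq3\lambda$, and the equation at $Z'$ gives
\[
Lk_*(Z)\leq f(Z')-\log\Bigl(1+\frac{\eps^2}{8|w'|}\Bigr)+C\lambda^2 .
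\]
Up to an error $C(\lambda^2+|\ell|\varrho)$, the right side is at most $f(Z)+C\nu\varrho/|w|$ if $|w|\geq2\varrho$. By \eqref{absorb}, it is at most $f(Z)+C\nu\log(1/\eps)$ otherwise, up to the same error. Therefore
\begin{equation}\label{L1b}
\|(Lk_*-f)_+\|_{L^1}\leq\eps^{1.04}.
\end{equation}
The singular part of $Lk_*$ is nonpositive by semiconcavity. The lemma follows from \eqref{Sk}, \eqref{L1a} and \eqref{L1b}.
\end{proof}

\subsection{The lower bound for the source}
At a positive maximum of $u-\Psi$, we have
\[
\Theta(u-\Psi)\leq\log\det\ddb\Psi-X\Psi+u\leq C_{\eps,R}.
\]
After increasing $N_0$, we may therefore assume that $u\leq\Psi+1$. This constraint is carried inward along holomorphic curves.

\begin{lem}\label{leaves}
Fix $z_*\in\CC$ and $0<\kappa<\min(2,x_*)$, where $x_*=\re z_*$. Then
\begin{equation}\label{depth}
h(z_*,w)\leq-\kappa(4x_*-p_0-2\kappa)+o(1)\qquad\text{for }|w|^2\leq\eps^2e^{-\kappa/\eps}.
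\end{equation}
Moreover, for each fixed $z$ and $p_0$,
\begin{equation}\label{masslow}
\liminf_{\eps\to0}\frac1\eps\int_{|w|<\eps}S(z,w)\geq\pi(4|x|-p_0)_+ .
\end{equation}
\end{lem}

\begin{proof}
Let $x_1=x_*-\kappa$ and $|c|=\eps$. Consider the curve
\[
w=c\exp\Bigl(-\frac{z-x_1}{2\eps}\Bigr),\qquad x\geq x_1,\quad|z|\leq R .
\]
Along it, $\tilde u$ is a subharmonic function of $z$, and $x+\eps s\leq x_1$. On the arc $|z|=R$, the constraint gives $\tilde u\leq p_0(x-x_1)+2R^{3/4}$. On the segment $x=x_1$, Lemma \ref{core} and Proposition \ref{ray} give $\tilde u\leq2x_1^2+o(1)\varpi$. Since $\varpi$ is harmonic for $x>0$, the maximum principle yields
\[
\tilde u\leq2x_1^2+p_0(x-x_1)+o(1)\varpi+CR^{-1/8}\re(1+z)^{7/8}.
\]
At $z=z_*$, this is \eqref{depth} on the circle $|w|^2=\eps^2e^{-\kappa/\eps}$. It extends to the disc by subharmonicity.

The circular mean of $u(z_*,\cdot)$ is convex in $s$, with derivative $\pi^{-1}\int_{|w|^2<e^s}u_{w\bar w}$. On $|w|=\eps$ we have $h=o(1)$. Hence \eqref{depth} implies
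\[
\int_{|w|<\eps}u_{w\bar w}(z_*,w)\geq\pi\eps\bigl(4x_*-p_0-2\kappa-o(1)\bigr).
\]
For $\kappa<1$, we have $S\geq(1-\kappa)u_{w\bar w}-C_\kappa$. Letting $\eps\to0$ and then $\kappa\to0$ proves \eqref{masslow} for $x>0$. The remaining cases follow from symmetry and $S\geq0$.
\end{proof}

\subsection{The balancing condition}

\begin{prop}\label{signs}
For every admissible solution with $\tau=1$, we have $\ell<0$ if $p_0=\frac12$, and $\ell>0$ if $p_0=8$.
\end{prop}

\begin{proof}
Fix $\beta$ and $p_0$, and consider any sequence of admissible solutions with $\eps\to0$. Lemma \ref{flux} applies to the following balls, whose centers we take in $B_{\log(1/\eps)}$.
\begin{itemize}[leftmargin=0.8cm]
\item The ball $B_{1/100}$, and the balls $B_\beta(Z_0)$ with $d(Z_0)\geq2\beta$. Here $\nu=0$, by \eqref{origin} and \eqref{coreest}.
\item The balls with center $(z_0,0)$ and radius $\kappa=\beta^{1/5}$, for $\frac1{300}\leq|z_0|\leq\beta^{-1/20}$. Here $\nu=\eps(4|\re z_0|+9\kappa-p_0)_+$, by \eqref{sharp} and Lemma \ref{local}.
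\item The balls with center $(z_0,0)$ and radius $\kappa=|z_0|/100$, for $|z_0|\geq1$. Here $\nu=16r^2\mu|z_0|^2$, by \eqref{rough} with $\lambda=2|z_0|$ and Lemma \ref{local}.
\end{itemize}
By symmetry, the mass of $\eps^{-1}S$ in any ball $B_1(Z_0)\subset B_{\log(1/\eps)}$ is therefore at most $C_\beta\jp{Z_0}^2$. A subsequence converges weakly to an invariant measure carried by the four lines, with a density $\pi m(z)$ on $E_1$. The same bounds, together with \eqref{masslow} and Fatou's lemma, give
\[
0\leq m-(4|x|-p_0)_+\leq
\begin{cases}C\beta^{1/5},&|z|\leq\beta^{-1/20},\\ C\beta^{-1}|z|^2,&|z|\geq\beta^{-1/20}.\end{cases}
\]

Multiply $Lh=\ell\chi+S$ by $\Phi e^{-|Z|^2}$ and by a cutoff function that equals one for $|Z|\leq\frac12\log(1/\eps)$ and vanishes for $|Z|\geq\frac34\log(1/\eps)$. Since $L\Phi=0$, the integral of the left side is $o(\eps)$. Hence
\begin{align*}
-\Bigl(\lim\frac\ell\eps\Bigr)\int\chi\Phi\,d\gamma&=4\pi\int_\CC m(z)\,(|z|^2-2)\,e^{-|z|^2}dx\,dy\\
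&=32\pi^{3/2}\,\mathcal I(p_0/4)+O(\beta^{1/5}),
\end{align*}
where
\[
\mathcal I(x_0)=\int_{x_0}^\infty(x-x_0)\Bigl(x^2-\frac32\Bigr)e^{-x^2}dx=x_0\int_{x_0}^\infty e^{-x^2}dx-\frac14e^{-x_0^2}.
\]
The first expression shows that $\mathcal I(2)>0$. The second gives
\[
\mathcal I(1/8)\leq\frac{\sqrt\pi}{16}-\frac14e^{-1/64}<0 .
\]
Since $\int\chi\Phi\,d\gamma<0$, the limit of $\ell/\eps$ has the sign of $\mathcal I(p_0/4)$ in both cases once $\beta$ is small. The sequence was arbitrary, so the proposition follows.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{precise}}\label{proofs}
Fix $\beta$, and then $\eps$, so small that all the preceding results hold.

\subsection{The degree argument}
We use Smale's degree modulo two \cite{Sm} for smooth Fredholm maps of index zero with compact zero set; such a map is proper near its zero set. This degree depends only on a neighborhood of the zero set and is invariant under homotopies with compact zero set. It vanishes if there is no zero, and it equals one if there is a single zero and that zero is nondegenerate.

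Fix $R$ and $N$, and let $\mathcal O$ be the interior of $\cK$. Problem \eqref{aux} defines a smooth family of maps
\[
\mathcal F_{p_0,\tau}:\mathcal O\to\cY\times\RR .
\]
Their derivatives are compact perturbations of $(\cL+1)\oplus0$, so they are Fredholm of index zero. By Propositions \ref{interior} and \ref{compact}, the zero set of the family is compact in $\mathcal O\times[\frac12,8]\times[0,1]$.

We claim that $(|Z|^2,0)$ is the only zero when $\tau=0$. Let $(u,\ell)$ be a zero. The equation does not involve $\eps$, $R$ or $N$. The set of $\eps'\in(0,\eps]$ for which $(u,\ell)$ is admissible is closed, and it is open by Proposition \ref{interior}. Hence it is all of $(0,\eps]$. Letting $\eps'\to0$ in Lemma \ref{core} gives $h=0$ and $\ell=0$. The derivative at this zero is
\[
(\dot u,\dot\ell)\mapsto\Bigl(L\dot u-\dot\ell\chi,\ \int\dot u\,\Phi\,d\gamma\Bigr),
\]
which is an isomorphism. Thus every $\mathcal F_{p_0,\tau}$ has degree one.

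Suppose that no zero of $\mathcal F_{p_0,1}$ has $\ell=0$, for any $p_0\in[\frac12,8]$. Then the zeros in $\mathcal O\cap\{\ell>0\}$ form a compact set, and the degree on this open set does not depend on $p_0$. By Proposition \ref{signs}, it is zero at $p_0=\frac12$ and one at $p_0=8$. This contradiction shows that, for some $p_0$, there is an admissible solution $u^R$ with $\tau=1$ and $\ell=0$.

\subsection{Removing the obstacle}
The function $u^R$ solves \eqref{KR} in $B_{R/2}$. By (K2), \eqref{rough}, \eqref{origin} and Lemma \ref{deep} with $p=0$, we have $|u^R|\leq C\jp Z^2$ with an absolute constant $C$. By Proposition \ref{compact}, $\Delta_0u^R$ is locally bounded independently of $R$. As in the proof of that proposition, this gives local bounds for $\log\det\ddb u^R$ and for all derivatives of $u^R$.

Hence, as $R\to\infty$, a subsequence converges to an entire smooth strictly plurisubharmonic solution $u_\eps$ of \eqref{KR}. It satisfies the same quadratic bound, as well as \eqref{coreest} and \eqref{origin}. By Lemma \ref{savin}(b) and elliptic regularity, $u_\eps\to|Z|^2$ as $\eps\to0$ in the sense of Theorem \ref{precise}(ii). Finally, \eqref{depth} with $z_*=4$ and $\kappa=1$ gives
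\[
u_\eps(4,0)-16\leq-(14-p_0)+o(1)\leq-5 .
\]
This proves Theorem \ref{precise}.

Quadratic polynomials that converge near the origin converge everywhere. Therefore (ii) and (iii) show that $u_\eps$ is not quadratic for small $\eps$. For $n>2$, the function $u_\eps(Z')+|Z''|^2$ on $\CC^2\times\CC^{n-2}$ also solves \eqref{KR}. This proves Theorem \ref{main}. \qed

\end{document}
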